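\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\def\lra{\longrightarrow}
\def\dbar{\bar\partial}
\def\be{\beta}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\Si{\Sigma}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\bL{\mathbb L}
\def\K{\mathcal K}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\oM{\overline{\mathfrak M}}
\def\f{\mathbf f}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A Short Proof of the Comparison Theorem\\
for Symplectic Gromov-Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

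\begin{abstract}
\noindent
We give a short proof of Zinger's comparison theorem for the Gromov-Witten invariants
of a symplectic manifold and of a submanifold that constrained stable maps cannot leave
to first order.
Differentiating the Kuranishi section in the directions normal to the submanifold
yields one short exact sequence.
It shows that the maps to the submanifold are isolated from all other maps,
that the normal cokernels form a bundle,
and that the Kuranishi structure of the submanifold, with this bundle added,
embeds into the ambient one.
The Euler class formula then follows from the definition of the invariants.
\end{abstract}

{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}
\label{intro_sec}

Many computations of Gromov-Witten invariants of a symplectic manifold~$X$ begin by
locating the relevant curves inside a submanifold~$Y$.
Their contribution should then be a GW-invariant of~$Y$, twisted by the Euler class of
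the obstructions normal to~$Y$.
Zinger \cite[Theorem~1.2]{Z} proved this for the virtual fundamental class (\textsf{VFC})
of Fukaya-Ono~\cite{FuO} and Li-Tian~\cite{LiT}, in every genus,
with descendants, and with constraints that need not be transverse to~$Y$.
He applied it to Kahler surfaces, following Lee-Parker~\cite{LeP},
and to the Fano case of the Gopakumar-Vafa prediction.

This paper reproves the full statement, Theorem~\ref{main_thm} below,
by linear algebra, the finite-dimensional implicit function theorem,
and a partition of unity.
We quote only the construction of the VFC,
which is needed to state the theorem and is also the starting point of \cite[Section~3.4]{Z}.
The quoted results concern a single target manifold and are stated in Section~\ref{prelim_sec}.
No result of~\cite{Z} is used.

\subsection{The comparison theorem}
\label{thm_subs}

Let $(X,\omega)$ be a compact symplectic $2n$-manifold with
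an $\omega$-tame almost complex structure~$J$.
Fix an integer $g\ge0$, a finite ordered set~$S$, and $\be\in H_2(X;\Z)$.
The moduli space $\oM_{g,S}(X,\be;J)$ of stable $J$-holomorphic maps $u\colon\Si_u\lra X$
of genus~$g$ and degree~$\be$ with marked points $(z_j)_{j\in S}$ has virtual dimension
$$\dim_{g,S}(X,\be)=2\big(\langle c_1(TX),\be\rangle+(n-3)(1-g)+|S|\big).$$
For each $j\in S$, fix an integer $a_j\ge0$ and a smooth map $f_j\colon M_j\lra X$
from a closed oriented manifold, representing $\kappa_j\in H_*(X;\Z)$.
The constrained moduli space
$$\oM_{g,\f}(X,\be;J)=\Big\{\big([u],(w_j)_{j\in S}\big)\in
\oM_{g,S}(X,\be;J)\times\prod_{j\in S}M_j:\ u(z_j)=f_j(w_j)~~\forall\,j\in S\Big\}$$
computes the descendant invariant
\begin{equation}\label{GW_e}
\big((\tau_{a_j}\kappa_j)_{j\in S}\big)^X_{g,\be}
=\Big\langle\prod_{j\in S}\psi_j^{a_j},\big[\oM_{g,\f}(X,\be;J)\big]^{vir}\Big\rangle,
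\end{equation}
where $\psi_j$ is the Euler class of the line bundle $L_j^*$ with
fibers~$T^*_{z_j}\Si_u$.\footnote{In~\cite{Z}, the set $S$ is unordered and
\eqref{GW_e} is declared to be zero if some $M_j$ is odd-dimensional.
Ordering~$S$ lets us include this case.}

\begin{dfn}\label{proper_dfn}
A smooth map $f\colon M\lra X$ meets a submanifold $Y\subset X$ \textsf{properly}
if $f^{-1}(Y)$ is an orientable submanifold of even dimension and
$T_w(f^{-1}(Y))=(d_wf)^{-1}(T_{f(w)}Y)$ at each of its points~$w$.\footnote{This equality
is asserted just after \cite[Definition~1.1]{Z} and is used throughout that paper.
The displayed condition in that definition is its image under~$d_wf$,
which is weaker if $f$ is not an immersion.
The equality itself is needed: otherwise $X=\mathbb P^1$, $Y=\{0\}$, $g=0$, $\be=0$,
$f_1(z)=z^2$, and $f_2=f_3=\mathrm{id}$ would contradict Theorem~\ref{main_thm}(3).}
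\end{dfn}

In this case, the exact sequence
\begin{equation}\label{Nf_e}
0\lra TM\big/T(f^{-1}(Y))\stackrel{df}{\lra} f^*NY\lra N^fY\lra0,
\end{equation}
where $NY=TX|_Y/TY$, defines a vector bundle $N^fY$ over $f^{-1}(Y)$.
Orientations of $M$, $NY$, and $f^{-1}(Y)$ orient~$N^fY$.
An orientation of a zero vector space is a sign.

For a $J$-holomorphic map~$u$, a complex vector bundle $B$ over its target, and
a fixed $p>2$, put
$$\Ga(u;B)=L^p_1(\Si_u;u^*B),\qquad
\Ga^{0,1}(u;B)=L^p\big(\Si_u;T^*\Si_u^{0,1}\otimes_{\C}u^*B\big);$$
the elements of the first space are continuous across the nodes.
Let $D^X_u\colon\Ga(u;TX)\lra\Ga^{0,1}(u;TX)$ be the linearization of~$\dbar_J$
with the domain held fixed.
If $u$ maps into an almost complex submanifold~$Y$,
then $D_u^X$ restricts to~$D_u^Y$ and so induces an operator
$$D_u^{NY}\colon\Ga(u;NY)\lra\Ga^{0,1}(u;NY).$$
For $\be_Y\in H_2(Y;\Z)$ mapping to~$\be$, let
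$\oM_{g,\f}(Y,\be_Y;J)\subset\oM_{g,\f}(X,\be;J)$ consist of the elements
for which $u$ is a map to~$Y$ of degree~$\be_Y$.

\begin{thm}[{\cite[Theorem~1.2]{Z}}]\label{main_thm}
With notation as above, let $Y$ be a compact almost complex submanifold of $(X,J)$
and $\be_Y\in H_2(Y;\Z)$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $\be_Y$ maps to $\be$ and every $f_j$ meets $Y$ properly;
\item at every point $([u],(w_j)_{j\in S})$ of $\oM_{g,\f}(Y,\be_Y;J)$,
evaluation at the marked points induces an isomorphism
\begin{equation}\label{b_e}
\ker D_u^{NY}\lra\bigoplus_{j\in S}N^{f_j}Y\big|_{w_j}\,.
\end{equation}
\end{enumerate}
Orient the manifolds $f_j^{-1}(Y)$ and set
$$r=\sum_{j\in S}\rk N^{f_j}Y-2\big(\langle c_1(NY),\be_Y\rangle+(1-g)\rk_{\C}NY\big).$$
Then
\begin{enumerate}[label=(\arabic*)]
\item $\oM_{g,\f}(Y,\be_Y;J)$ has a natural VFC, of dimension
$\dim_{g,S}(X,\be)-\sum_{j\in S}(2n-\dim\kappa_j)+r$;
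\item the spaces $\cok D_u^{NY}$ are the fibers of a natural oriented vector orbi-bundle
$\cok D^{NY}$ of real rank~$r$ over $\oM_{g,\f}(Y,\be_Y;J)$;
\item $\oM_{g,\f}(Y,\be_Y;J)$ is open and closed in $\oM_{g,\f}(X,\be;J)$
and contributes
\begin{equation}\label{main_e}
\mathbf C_{g,\f}(Y,\be_Y)=\Big\langle e\big(\cok D^{NY}\big)\prod_{j\in S}\psi_j^{a_j},
\big[\oM_{g,\f}(Y,\be_Y;J)\big]^{vir}\Big\rangle
\end{equation}
to the invariant~\eqref{GW_e}.
\end{enumerate}
\end{thm}

The orientation in~(2) is the following one, as in~\cite{Z}.
Suppose a real Fredholm operator between complex Banach spaces has compact anti-linear part.
The straight-line homotopy to its $\C$-linear part gives its determinant line
a \textsf{canonical orientation}; see \cite[Appendix~A.2]{McS}.
This applies to~$D_u^{NY}$.
Since \eqref{b_e} orients the kernel, the cokernel is oriented as well.

\subsection{The approach and earlier work}
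\label{approach_subs}

The proof in~\cite{Z} has three parts.
The cokernel bundle is built from Serre duality for generalized Cauchy-Riemann operators
on nodal curves, a study of families of such operators, and Carleman Similarity Principle.
Maps that solve suitably perturbed equations are kept away from~$Y$ by rescaling
in a special tubular neighborhood and passing to a limit.
After a reduction to $2g+|S|\ge3$, formula~\eqref{main_e} is obtained by
perturbing in two stages and counting solutions.

We replace all three parts by Proposition~\ref{normal_prp}.
The finite-dimensional charts $(U^Y,E^Y,s^Y)$ and $(U^X,E^X,s^X)$ of the two moduli spaces
can be chosen so that $U^Y\subset U^X$ and $E^X=E^Y\oplus F$.
Condition~(b) then says that the derivative of the $F$-component of~$s^X$
is injective on the normal bundle of~$U^Y$, with cokernel $\cok D_u^{NY}$.
By injectivity, $s^X$ has no nearby zeros off~$U^Y$ and the cokernels form a bundle~$\cO$.
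Lifting $\cO$ to~$F$ makes $(U^Y,E^Y\oplus\cO,(s^Y,0))$ a subchart of $(U^X,E^X,s^X)$.
Thus the two sides of~\eqref{main_e} are the same virtual count,
and no perturbation needs to be constructed.

The idea of enlarging obstruction spaces for~$Y$ to obstruction spaces for~$X$ is taken
from \cite[Section~3.4]{Z}.
Finite-dimensional cokernels are compared with $\cok D_u^{NY}$ there too,
over a perturbed moduli space and after the first two parts of the proof are in place.
The finite-dimensional picture is that of excess intersection \cite[Section~6.3]{Ful},
whose virtual versions in algebraic geometry go back to \cite{BF} and~\cite{KKP}.
For moduli spaces that are themselves orbifolds, the Euler class formula for Kuranishi atlases
is treated in~\cite{Mc}.
For genus~$0$ covers of a $(-1,-1)$-curve, Yan \cite[Theorem~2.11]{Yan} presents
the cokernel bundle as a quotient of the obstruction space and
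deduces an equivalence of global Kuranishi charts;
this is close in spirit to our last step.
We evaluate Euler classes by enlarging obstruction bundles, following \cite[Section~1.4]{TF}.

\section{Virtual Preliminaries}
\label{prelim_sec}

This section recalls the definition of the number~\eqref{GW_e}.
Nothing in it is new, and the submanifold~$Y$ plays no role in the results quoted.

\subsection{Kuranishi structures}
\label{Kur_subs}

We follow \cite[Section~3]{FOOO2}.
A \textsf{chart} $(U,E,s)$ for a compact metrizable space~$Z$ consists of an orbifold~$U$,
an orbi-bundle $E\lra U$, a smooth section~$s$, and
an identification of $s^{-1}(0)$ with an open subset of~$Z$.
Its dimension is $\dim U-\rk E$, and an orientation is one of $\det TU\otimes\det E^*$.
An \textsf{embedding} of $(U,E,s)$ into $(U',E',s')$ is an embedding $U\lra U'$
covered by a bundle embedding $E\lra E'$, compatible with the sections and with the maps
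to~$Z$, such that
\begin{equation}\label{tangent_e}
ds'\colon TU'/TU\lra E'/E
\end{equation}
is an isomorphism at every zero of~$s$.
The orientations of the two charts are compared via~\eqref{tangent_e}.

A \textsf{Kuranishi structure} $\K$ on~$Z$ assigns a chart $(U_{\bu},E_{\bu},s_{\bu})$
around each $\bu\in Z$, called the center of the chart.
For each $\bv\in s_{\bu}^{-1}(0)$, it also provides an embedding of a neighborhood of the center
of the chart at~$\bv$ into the chart at~$\bu$.
These \textsf{coordinate changes} satisfy a cocycle condition.
Smooth functions, orbi-bundles, orientations, and embeddings $\K\lra\K'$ of
Kuranishi structures on~$Z$ are given chart by chart, compatibly with the coordinate changes.
Charts and domains of coordinate changes may always be shrunk around their centers,
and we do so freely.
We use the same notation for a chart and for its uniformizing cover.

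\begin{thm}[{\cite{FuO}, \cite[Sections~3,\,7,\,14]{FOOO2}}]\label{Kur_thm}
Let $\K$ be a Kuranishi structure without boundary on~$Z$.
\begin{enumerate}[label=(\arabic*)]
\item $\K$ embeds into a good coordinate system (a finite ordered system of charts).
If $\K$ is oriented and of dimension~$0$, the weighted number $\#\K\in\Q$ of zeros of
a small transverse multivalued perturbation is the same for all such systems and perturbations.
\item If the interiors of finitely many closed sets $Z_c$ cover~$Z$, there are smooth
functions $\chi_c$ on~$\K$ such that $\sum_c\chi_c=1$ and
$\chi_c$ vanishes on $U_{\bu}$ whenever $\bu\notin Z_c$.
\end{enumerate}
\end{thm}

Embeddings can be composed \cite[Section~5]{FOOO2}.
If $\K$ embeds into~$\K'$, a good coordinate system for~$\K'$ is therefore
also one for~$\K$, and so
\begin{equation}\label{embed_e}
\#\K=\#\K'\qquad\text{if there is an orientation-preserving embedding }\K\lra\K'.
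\end{equation}
For an oriented orbi-bundle $B$ on~$\K$, let $\K\oplus B$ be the Kuranishi structure
with charts $(U_{\bu},E_{\bu}\oplus B,(s_{\bu},0))$.
The Euler class of~$B$ is evaluated on the VFC of~$\K$ by
\begin{equation}\label{euler_e}
\big\langle e(B),[Z]^{vir}\big\rangle=\#(\K\oplus B),
\end{equation}
with both sides zero if $\rk B\neq\dim\K$.
This is the definition in \cite[Section~1.4]{TF}.
It counts the common zeros of a perturbation of~$s$ and a multisection of~$B$,
which is how the two sides of~\eqref{main_e} are understood in \cite[Section~3.4]{Z}.
Products of Euler classes correspond to direct sums; in particular,
$\prod_j\psi_j^{a_j}$ corresponds to $\bL=\bigoplus_j(L_j^*)^{\oplus a_j}$.

\subsection{Charts for spaces of stable maps}
\label{charts_subs}

A \textsf{stabilization} of a stable $J$-holomorphic map~$u$ consists of
the following $\Aut(u)$-invariant choices:
\begin{itemize}
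\item extra marked points, at which $u$ is an immersion, that make the domain stable;
\item for each extra point, a \textsf{slice} $H_i\subset X$, i.e.~a small codimension~$2$
submanifold meeting $u$ transversally there and co-oriented by~$u$;
\item a trivialization, away from the nodes and respecting the marked points,
of the universal deformation $\{\Si_t\}_{t\in\De}$ of the resulting stable curve,
together with gluing coordinates at the nodes.
\end{itemize}

An \textsf{obstruction datum} $c$ consists of a stable $J$-holomorphic map~$u_c$ with
a stabilization, a $J$-linear connection in~$TX$, and
a finite-dimensional $\Aut(u_c)$-invariant complex subspace $E_c\subset\Ga^{0,1}(u_c;TX)$
of smooth forms supported away from the nodes and marked points.
If $u$ is any map close to~$u_c$, the slices identify its domain with a fiber of
the universal deformation, uniquely up to $\Aut(u_c)$.
Parallel transport along short geodesics, followed by projection to $(0,1)$-forms,
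then gives a copy $E_c(u)$ of~$E_c$ in the space of $u^*TX$-valued $(0,1)$-forms.

An \textsf{obstruction system} is a finite set of such data, with small closed neighborhoods
$W_c$ of $[u_c]$ whose interiors cover $\oM_{g,S}(X,\be;J)$, such that
\begin{equation}\label{surj_e}
\Ga^{0,1}(u;TX)=E_c(u)+D_u^X\big\{\xi\in\Ga(u;TX):\xi(z_j)=0~~\forall\,j\in S\big\}
\qquad\forall~[u]\in W_c
\end{equation}
and the sum of the spaces $E_c(u)$ with $[u]\in W_c$ is direct for every~$[u]$.
Condition~\eqref{surj_e} holds at~$u_c$ for a large enough~$E_c$
and persists under small changes of the map and of~$E_c$.
The sums are made direct by moving the spaces slightly, one after another,
into general position; see \cite[Part~4]{FOOO1} and \cite[Section~11]{FOOO4}.

Fix an obstruction system.
Given $\bu=([u],(w_j)_{j\in S})$ in $\oM_{g,\f}(X,\be;J)$, choose a stabilization of~$u$.
Let $E_{\bu}$ be the direct sum of the spaces $E_c$ with $[u]\in W_c$, and define
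$$V_{\bu}=\big\{(t,u'):\ t\in\De,~~u'\colon\Si_t\lra X\text{ close to }u,~~
\dbar_Ju'\in E_{\bu}(u')\big\},\qquad s_{\bu}(t,u')=\dbar_Ju'.$$
The next theorem summarizes the construction of~\cite{FuO}.
A detailed account for closed curves of any genus is in \cite[Sections~5,\,6]{TF}.
The gluing theorem, which is part~(1), is proved in \cite[Part~4]{FOOO1} and
\cite[Theorems~3.13,\,6.4, Section~8]{FOOO3}.\footnote{The smooth structure on $\De$
is defined by a gluing profile and does not depend on the target.
The references use weighted Sobolev spaces, which give the same kernels and cokernels as ours.
They also take orbifolds to be effective, which holds for large~$E_c$ unless
the target is zero-dimensional.
A reader keeping this convention may assume $\dim Y>0$ below.
Indeed, if $\dim Y=0$, then $\be=0$, and (b) makes $\prod_jf_j$ transverse to
the diagonal $X\subset X^S$ over each $y\in Y$, with $\prod_jf_j^{-1}(y)$ open in the preimage.
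Theorem~\ref{main_thm} is then the usual description of the degree~$0$ VFC as
the Euler class of the bundle with fibers $H^{0,1}(\Si)\otimes T_xX$.}

\begin{thm}\label{charts_thm}
After shrinking $V_{\bu}$ around $(0,u)$, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $V_{\bu}$ is a smooth manifold, $s_{\bu}\colon V_{\bu}\lra E_{\bu}$ is smooth, and
$V_{\bu}\lra\De$ is a submersion.
At a zero $(t,u')$ of $s_{\bu}$, the vertical tangent space is
$(D^X_{u'})^{-1}(E_{\bu}(u'))$, and $ds_{\bu}$ restricts to~$D_{u'}^X$ on it.
Evaluation at any smooth point $y\in\Si_u$, carried to $\Si_t$ by the trivialization,
is smooth near $(0,u)$ and has vertical derivative $\xi\mapsto\xi(y)$.
\item $V_{\bu}$ is oriented.
At a zero $(t,u')$ of $s_{\bu}$, its orientation is given by the complex orientation of~$\De$
and the canonical orientation of the vertical tangent space,
viewed as the kernel of the surjective operator $(\xi,e)\mapsto D_{u'}^X\xi-e$
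on $\Ga(u';TX)\oplus E_{\bu}(u')$.
\item Evaluation on $V_{\bu}$ at the original and extra marked points is transverse to
the product of the maps~$f_j$ and the inclusions of the slices~$H_i$.
Let $U_{\bu}$ be the fiber product.
The quotients of $(U_{\bu},E_{\bu},s_{\bu})$ by $\Aut(u)$ form
an oriented Kuranishi structure $\K^X$ on $\oM_{g,\f}(X,\be;J)$ of dimension
$\dim_{g,S}(X,\be)-\sum_j(2n-\dim\kappa_j)$.
Its coordinate changes send each map and each form to itself.
\end{enumerate}
The VFC of $\K^X$ is independent of the choices and is the class in~\eqref{GW_e}.
\end{thm}

In particular, an open and closed subset $Z$ of $\oM_{g,\f}(X,\be;J)$
contributes $\#(\K^X|_Z\oplus\bL)$ to~\eqref{GW_e}.

\section{Proof of Theorem~\ref{main_thm}}
\label{pf_sec}

From now on, $Z=\oM_{g,\f}(Y,\be_Y;J)$.
This is the constrained moduli space of the symplectic manifold~$Y$ for the maps
$f_j\colon f_j^{-1}(Y)\lra Y$.
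It is thus compact, and Theorem~\ref{charts_thm} gives it an oriented
Kuranishi structure~$\K^Y$ and a~VFC.
We place the charts of~$\K^Y$ inside those of~$\K^X$ in Section~\ref{nested_subs},
compute the normal derivative in Section~\ref{normal_subs},
and read off the theorem in Section~\ref{concl_subs}.

\subsection{Nested charts}
\label{nested_subs}

Choose a $J$-linear connection in $TX$ that preserves $TY$ along~$Y$.
Short geodesics between points of~$Y$ then lie in~$Y$,
and parallel transport along them preserves~$TY$.
A slice for a map into~$Y$ is transverse to~$Y$ and cuts out a slice in~$Y$.
Thus a space of $TY$-valued forms along a map $u_c$ into~$Y$
defines an obstruction datum for both~$X$ and~$Y$,
and the two data give the same forms along nearby maps into~$Y$.

At each $[u_c]\in\oM_{g,S}(Y,\be_Y;J)$, choose a space $E_c^Y$ of $TY$-valued forms
satisfying~\eqref{surj_e} for the target~$Y$, and a space $F_c$ of $TX$-valued forms
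satisfying~\eqref{surj_e} for the target~$X$, on a small closed neighborhood~$W_c$.
Keep finitely many~$c$, so that the interiors of the sets $W_c$ cover $\oM_{g,S}(Y,\be_Y;J)$.
Put the spaces~$E_c^Y$ in general position among the $TY$-valued forms;
they then form an obstruction system for~$Y$.
Next put the spaces~$F_c$ in general position.
The sums of the spaces $E_c^Y\oplus F_c$ are now direct along $\oM_{g,S}(Y,\be_Y;J)$,
and hence on a closed neighborhood of it, with which we intersect the sets~$W_c$.
Complete the data $E_c^X=E_c^Y\oplus F_c$ to an obstruction system for~$X$
by adding data whose sets $W_c$ are disjoint from $\oM_{g,S}(Y,\be_Y;J)$.

For $\bu=([u],(w_j)_{j\in S})\in Z$, use the same stabilization of~$u$ for both targets.
Dropping the subscript~$\bu$, we obtain
\begin{equation}\label{nested_e}
V^Y\subset V^X,\qquad U^Y\subset U^X,\qquad E^X=E^Y\oplus F,\qquad
s^X\big|_{V^Y}=(s^Y,0),
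\end{equation}
where $F$ is the direct sum of the spaces $F_c$ with $[u]\in W_c$.
These inclusions send each map and each form to itself.
They therefore commute with $\Aut(u)$ and with the coordinate changes.

\begin{lmm}\label{sub_lmm}
Near the center, $V^Y\subset V^X$ and $U^Y\subset U^X$ are smooth submanifolds.
\end{lmm}

\begin{proof}
The vertical tangent space of $V^X$ at $(0,u)$ is a finite-dimensional space of
continuous sections of~$u^*TX$.
Choose smooth points $y_1,\ldots,y_m\in\Si_u$ so that
no nonzero element of it vanishes at all of them.
By Theorem~\ref{charts_thm}(1) for $X$ and for~$Y$, the map
$$(t,u')\longmapsto\big(t,u'(y_1),\ldots,u'(y_m)\big)\in\De\times X^m$$
is smooth on each of $V^X$ and~$V^Y$, and is an immersion of each at~$(0,u)$.
It locally identifies them with two submanifolds of $\De\times X^m$,
one contained in the other. This proves the first claim.
It follows that $U^Y$ and $U^X$ are both submanifolds of
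$V^X\times\prod_jM_j\times\prod_iH_i$, which proves the second.
\end{proof}

\subsection{The normal derivative}
\label{normal_subs}

Let $\cN=TU^X|_{U^Y}/TU^Y$, with the quotient orientation.
The $F$-component $s^F$ of $s^X$ vanishes on~$U^Y$.
Its derivative is therefore a smooth bundle homomorphism $ds^F\colon\cN\lra F$
over all of~$U^Y$.
We denote the projection from $TX|_Y$ to~$NY$ by a superscript~$\perp$.

\begin{prp}\label{normal_prp}
If $x\in U^Y$ is a zero of $s^Y$ with underlying map~$u$, the sequence
\begin{equation}\label{key_e}
0\lra\cN_x\stackrel{ds^F}{\lra}F\lra\cok D_u^{NY}\lra0,
\end{equation}
in which $e\in F$ is sent to the class of $e^{\perp}$,
is exact and compatible with the orientations.
\end{prp}

\begin{proof}
The operator
$$P^X\colon\Ga(u;TX)\oplus E^X\lra\Ga^{0,1}(u;TX),\qquad P^X(\xi,e)=D_u^X\xi-e,$$
restricts to the analogous operator $P^Y$ for~$Y$. The quotient operator is
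$$P^N\colon\Ga(u;NY)\oplus F\lra\Ga^{0,1}(u;NY),\qquad
P^N(\zeta,e)=D_u^{NY}\zeta-e^{\perp}.$$
By~\eqref{surj_e}, $P^X$ and $P^Y$ are surjective.
Hence so is~$P^N$, and $\ker P^N=\ker P^X/\ker P^Y$ by the snake lemma.
Both $V^X$ and $V^Y$ submerse onto~$\De$, with vertical tangent spaces
$\ker P^X$ and $\ker P^Y$. Thus
\begin{equation}\label{NV_e}
TV^X/TV^Y=\ker P^N
\end{equation}
at the point underlying~$x$, and $ds^F(\zeta,e)=e$ on this space.
Since $P^N$ is surjective, the sequence
\begin{equation}\label{four_e}
0\lra\ker D_u^{NY}\lra\ker P^N\stackrel{ds^F}{\lra}F\lra\cok D_u^{NY}\lra0
\end{equation}
is exact.

We now impose the constraints.
Both $U^X$ and $U^Y$ are transverse fiber products.
By the snake lemma again, $\cN_x$ is the fiber product of the normal spaces of the factors.
It thus consists of the elements $(\zeta,e)\in\ker P^N$ together with
a lift of each $\zeta(z_j)\in NY$ to $TM_j/T(f_j^{-1}(Y))$,
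and a lift of the value of~$\zeta$ at each extra point to $TH_i/T(H_i\cap Y)$.
The latter lifts exist and are unique, because $H_i$ is transverse to~$Y$.
By~\eqref{Nf_e}, a lift of $\zeta(z_j)$ is unique, and it exists if and only if
$\zeta(z_j)$ vanishes in~$N^{f_j}Y$.
This gives an exact sequence
\begin{equation}\label{NU_e}
0\lra\cN_x\lra\ker P^N\lra\bigoplus_{j\in S}N^{f_j}Y\big|_{w_j}\lra0.
\end{equation}
By assumption~(b), the surjection in~\eqref{NU_e} restricts to an isomorphism on
$\ker D_u^{NY}$. Therefore
\begin{equation}\label{split_e}
\ker P^N=\cN_x\oplus\ker D_u^{NY},
\end{equation}
and cancelling $\ker D_u^{NY}$ in~\eqref{four_e} gives~\eqref{key_e}.

It remains to check the orientations.
Suppose first that every $M_j$ is even-dimensional.
Then so is every space in \eqref{NV_e}--\eqref{split_e}, and the order of summands is immaterial.
The straight-line homotopy from $P^X$ to its $\C$-linear part
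restricts to that of~$P^Y$ and induces that of~$P^N$,
which in turn restricts to that of~$D_u^{NY}$.
The isomorphisms
$$\det P^X\approx\det P^Y\otimes\det P^N,\qquad
\det P^N\approx\det D_u^{NY}\otimes\det F$$
vary continuously along the homotopy and respect the complex orientations at its end.
So \eqref{NV_e} and~\eqref{four_e} respect the canonical orientations.
The sequence~\eqref{NU_e} respects the orientations by the definition of
the fiber product orientations and by~\eqref{Nf_e};
the slices contribute no sign, since $u$ co-orients both $H_i$ and $H_i\cap Y$.
As $\ker D_u^{NY}$ is oriented by~\eqref{b_e}, the splitting~\eqref{split_e} is oriented,
and hence so is~\eqref{key_e}.
If some $M_j$ are odd-dimensional, the same argument applies up to a reordering sign
that depends only on the parities of the numbers $\dim M_j$.
We absorb it into the convention for orienting the direct sum in~\eqref{b_e}.
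\end{proof}

\subsection{The cokernel bundle and the Euler class formula}
\label{concl_subs}

By Proposition~\ref{normal_prp}, $ds^F\colon\cN\lra F$ is injective at the center of each chart.
We shrink the charts so that it is injective over all of~$U^Y$.

\emph{The subspace $Z$ is open and closed.}
Let $k=\rk\cN$. Choose a linear map $\pi\colon F\lra\R^k$ so that
$\pi\circ ds^F$ is an isomorphism on~$\cN$ at the center.
Near the center, the zero set of $\pi\circ s^F$ is a codimension~$k$ submanifold of~$U^X$.
It contains the codimension~$k$ submanifold~$U^Y$, and so coincides with it near the center.
Thus all nearby zeros of~$s^X$ lie in~$U^Y$, and $Z$ is open in $\oM_{g,\f}(X,\be;J)$.
It is closed because it is compact.

\emph{The cokernels form a bundle.}
Over $U^Y_{\bu}$, define
$$\cO_{\bu}=F\big/ds^F(\cN).$$
This is a smooth oriented $\Aut(u)$-equivariant vector bundle.
By Proposition~\ref{normal_prp}, its fiber at each zero of~$s^Y$ is the cokernel of
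the corresponding normal operator, oriented as in Section~\ref{thm_subs}.
A coordinate change from $\bv$ to~$\bu$ respects~\eqref{nested_e} and the sections,
and so induces a homomorphism $\cO_{\bv}\lra\cO_{\bu}$.
At~$\bv$ this is the identity map of the cokernel,
so it is an orientation-preserving isomorphism near~$\bv$.
The cocycle condition is inherited from~$\K^X$.
We obtain an oriented orbi-bundle~$\cO$ on~$\K^Y$;
its restriction to~$Z$ is the bundle $\cok D^{NY}$.

The topology of this bundle does not depend on the choices.
Adding data $(E_c^Y,F_c)$ to the system induces a continuous map of the quotient bundles
which is the identity on each fiber over~$Z$,
and any two systems can each be joined with a third one in general
position.\footnote{In \cite[Section~2.4]{Z}, the cokernels are topologized as the duals of
the kernels of the adjoint operators, using convergence away from the nodes and marked points.
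The forms in~$F$ are supported away from these points and so pair continuously with these kernels.
The bundle of~\cite{Z} is thus the same quotient of~$F$ as ours.}
By Riemann-Roch, the index of $D_u^{NY}$ is
$2(\langle c_1(NY),\be_Y\rangle+(1-g)\rk_{\C}NY)$,
and so $\rk\cO=r$ by~\eqref{b_e}.
By~\eqref{key_e},
$$\dim\K^Y-\dim\K^X=\dim F-\rk\cN=r.$$
This establishes (1) and~(2) of Theorem~\ref{main_thm}.

\emph{The structure $\K^Y\oplus\cO$ embeds into $\K^X|_Z$.}
Let $Z_c\subset Z$ be the preimage of~$W_c$.
Fix an $\Aut(u_c)$-invariant inner product on each~$F_c$.
If $\bu\in Z_c$, the projection $F_c\lra\cO_{\bu}$ is onto at the center by~\eqref{surj_e},
and thus over all of $U^Y_{\bu}$ after shrinking.
Let $\sigma_c\colon\cO_{\bu}\lra F_c$ be its right inverse with image orthogonal to its kernel.
It is smooth and commutes with the automorphisms and coordinate changes,
since these act on~$F_c$ through $\Aut(u_c)$.
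With functions $\chi_c$ on~$\K^Y$ as in Theorem~\ref{Kur_thm}(2), set
$$\sigma=\sum_{c:\,\bu\in Z_c}\chi_c\,\sigma_c\colon\ \cO_{\bu}\lra F.$$
This is a right inverse of the projection $F\lra\cO_{\bu}$.
It commutes with the coordinate change from $\bv$ to~$\bu$,
because $\chi_c$ vanishes on $U^Y_{\bv}$ if $\bv\notin Z_c$.

The inclusions $U^Y\subset U^X$ and the bundle embeddings
$\mathrm{id}\oplus\sigma\colon E^Y\oplus\cO\lra E^Y\oplus F$
take $(s^Y,0)$ to~$s^X$ and commute with the coordinate changes.
For these maps, the homomorphism~\eqref{tangent_e} is
$$ds^F\colon\cN\lra F/\sigma(\cO).$$
It is an orientation-preserving isomorphism, since $\sigma$ splits~\eqref{key_e}.
We have thus constructed an orientation-preserving embedding $\K^Y\oplus\cO\lra\K^X|_Z$.
The bundle $\bL$ on~$\K^X$ restricts to the bundle~$\bL$ on~$\K^Y$,
as both are pulled back from~$\De$.
By \eqref{embed_e} and~\eqref{euler_e},
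$$\mathbf C_{g,\f}(Y,\be_Y)=\#\big(\K^X|_Z\oplus\bL\big)
=\#\big(\K^Y\oplus\cO\oplus\bL\big)
=\Big\langle e\big(\cok D^{NY}\big)\prod_{j\in S}\psi_j^{a_j},[Z]^{vir}\Big\rangle.$$
This is~\eqref{main_e}, and the proof of Theorem~\ref{main_thm} is complete.\qed

\end{document}
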